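\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\bl}{\bar\lambda}
\DeclareMathOperator{\sgn}{sgn}

\title{Asymptotic stability of transonic nozzle flows\\ with degenerate throats under bounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quasi-one-dimensional barotropic Euler equations in a finite nozzle with cross-sectional area $A(x)$. Ohnawa and Suzuki proved that subsonic flows, smooth transonic flows, and transonic flows with a standing shock are asymptotically stable in $H^2$, provided that $A_{xx}>0$ at the sonic point and $A_x>0$ at the shock. We remove these two conditions and replace $H^2$ by $L^\infty$. In every convergent--divergent nozzle of class $C^2$, a small bounded measurable perturbation of any of these flows gives rise to a global entropy solution, which converges to the stationary flow uniformly on each side of the shock. The perturbation is always $O(1/t)$. It is $O(t^{-q/(q-1)})$ if the area varies to order $2q$ at the throat and to order $q>1$ at the shock, and this exponent is optimal. In the nondegenerate case the decay is exponential. Weak solutions cannot be avoided: if $A_{xx}$ vanishes at the throat, then classical solutions break down for arbitrarily small $H^2$ perturbations.
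\end{abstract}

\begin{description}
\item[{\it Keywords:}] nozzle flow; degenerate sonic point; standing shock; entropy solution; Glimm--Lax theory.
\item[{\it 2020 Mathematics Subject Classification:}] 35B35, 35B40, 35L65, 35L67, 35Q31, 76H05.
\end{description}

\tableofcontents

\section{Introduction}

The purpose of this paper is to show that the stability of steady nozzle flows depends neither on the curvature of the throat nor on the smoothness of the disturbance. For a gas entering a convergent--divergent nozzle subsonically, Courant and Friedrichs \cite{CF} described three steady regimes:
\begin{enumerate}
\item[(A)] the gas stays subsonic;
\item[(B)] it becomes supersonic at the throat and is slowed down by a standing shock;
\item[(C)] it becomes supersonic at the throat and leaves the nozzle supersonically.
\end{enumerate}
Ohnawa and Suzuki \cite{OS} recently proved that all three are exponentially stable under small, compatible $H^2$ perturbations. They assume $A_{xx}>0$ at the throat and $A_x>0$ at the shock. These conditions provide linear damping at the sonic point and a linear restoring force on the shock. If the first one fails, waves linger at the throat and steepen into new shocks. We show that the steady flow nevertheless attracts the resulting weak solution.

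\paragraph{Mathematical formulation.}
Let $I=(x_1,x_2)$ with $x_1<0<x_2$. The density and momentum $U=(\rho,m)$ satisfy
\begin{equation}\label{eq}
U_t+f(U)_x=g(x,U),\qquad f=\Big(m,\frac{m^2}{\rho}+p(\rho)\Big),\quad g=-\frac{A_x}{A}\Big(m,\frac{m^2}{\rho}\Big).
\end{equation}
We assume throughout that
\[
A\in C^2(\bar I),\quad A>0,\qquad p\in C^5(0,\infty),\quad p'>0,\quad p''\ge0,
\]
and write $u=m/\rho$ and $a=\sqrt{p'(\rho)}$. As in \cite{OS}, the boundary conditions are
\begin{equation}\label{bc}
Am(t,x_1)=Q>0,\qquad \rho(t,x_2)=\rho_+,
\end{equation}
where the second one is omitted for type (C).

A stationary solution $\bar U$ has $\inf\bar\rho>0$ and $A\bar m=Q$, and $\bar u^2/2+\int_1^{\bar\rho}p'(\zeta)\zeta^{-1}d\zeta$ is constant on its intervals of continuity. It is of type (A) if it is continuous and $\bar u<\bar a$ on $\bar I$. It is of type (C) if it is continuous and $\bar u-\bar a$ has the sign of $x$. It is of type (B) if it consists of a flow $\bar U^-$ of type (C) on $[x_1,\bar d]$ and a subsonic flow $\bar U^+$ on $[\bar d,x_2]$, where $0<\bar d<x_2$ and $f(\bar U^-(\bar d))=f(\bar U^+(\bar d))$. Both $\bar U^\pm$ extend past $\bar d$ as stationary solutions.

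By an \emph{entropy solution} we mean a bounded weak solution of \eqref{eq} with $\inf\rho>0$ and initial value $U^0$, which has bounded variation on $[s,t]\times I$ for $0<s<t$, whose traces satisfy \eqref{bc}, and for which
\begin{equation}\label{ent}
E(U)_t+F(U)_x\le DE(U)g.
\end{equation}
Here $E=\rho u^2/2+e(\rho)$, $F=m(u^2/2+e'(\rho))$, and $e''=p'/\rho$. For types (A) and (C) we set $\mathcal N(t)=\|U(t)-\bar U\|_{L^\infty(I)}$. For type (B) the solution comes with a Lipschitz shock curve $d(t)$ in a fixed small neighborhood of $\bar d$, starting at a given point $d^0$, and
\[
\mathcal N(t)=\|U(t)-\bar U^-\|_{L^\infty(x_1,d(t))}+\|U(t)-\bar U^+\|_{L^\infty(d(t),x_2)}+|A(d(t))-A(\bar d)|.
\]

Let $1\le q\le\infty$. We say that $\bar U$ is \emph{stable of order $q$} if there are $\delta_0,c,C>0$ with the following property. Every measurable initial value with $\mathcal N(0)\le\delta\le\delta_0$ admits a global entropy solution such that
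\begin{equation}\label{rate}
\mathcal N(t)\le
\begin{cases}
C\delta e^{-ct} & \text{if } q=1,\\
C\min\{\delta,\ t^{-q/(q-1)}\} & \text{if } 1<q<\infty,\\
C\min\{\delta,\ t^{-1}\} & \text{if } q=\infty.
\end{cases}
\end{equation}
No compatibility condition and no bound on the variation of $U^0$ are required.

\begin{thm}[Type (A)]\label{thA}
Every stationary solution of type (A) is stable of order $1$.
\end{thm}

\begin{thm}[Type (C)]\label{thC}
Suppose that $xA_x\ge0$ near $x=0$. Then every stationary solution of type (C) is stable of order $\infty$. It is stable of order $q\in[1,\infty)$ if
\begin{equation}\label{ord1}
A(x)-A(0)\ge c|x|^{2q}\quad\text{near }x=0.
\end{equation}
\end{thm}

\begin{thm}[Type (B)]\label{thB}
Let $\bar U$ be of type (B). Suppose that $xA_x\ge0$ near $x=0$ and that $A$ is strictly increasing near $\bar d$. Then $\bar U$ is stable of order $\infty$, and in particular $d(t)\to\bar d$. It is stable of order $q\in[1,\infty)$ if \eqref{ord1} holds and
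\begin{equation}\label{ord2}
|A(x)-A(\bar d)|\ge c|x-\bar d|^{q}\quad\text{near }x=\bar d.
\end{equation}
\end{thm}

The monotonicity assumptions hold whenever $A$ decreases strictly on $[x_1,0]$ and increases strictly on $[0,x_2]$, even if the throat is flat to infinite order. They also follow from the hypotheses of \cite{OS}, which correspond to $q=1$. There is no restriction on the slope of the nozzle or on the strength of the shock. The next theorem shows that the exponents are sharp and that shocks must be admitted.

\begin{thm}[Optimality]\label{thO}
Let $\bar U$ be of type (B) or (C), under the monotonicity assumptions above.
\begin{enumerate}
\item[(i)] Let $1<q<\infty$. Suppose that $A(x)-A(0)\le C|x|^{2q}$ near $0$, or that $\bar U$ is of type (B) and $|A(x)-A(\bar d)|\asymp|x-\bar d|^q$ near $\bar d$. Then for every large $t$ there is an initial value with $\mathcal N(0)\le\delta_0$ whose solution satisfies $\mathcal N(t)\ge ct^{-q/(q-1)}$.
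\item[(ii)] If $A\in C^4$ and $A_{xx}(0)=0$, then there are smooth perturbations, supported near the throat and arbitrarily small in $H^2$, for which there is no global solution of class $C^1$ (on each side of the shock, for type (B)).
\end{enumerate}
\end{thm}

Our decay estimates are in $L^\infty$, whereas \cite{OS} obtains decay in $H^2$ under its stronger hypotheses. We do not prove uniqueness of the entropy solution. We also do not treat large perturbations or the two borderline exit pressures, at which the shock of type (B) reaches the throat or the exit.

\paragraph{Literature review.}
Liu \cite{Liu} showed, for small variation and slowly varying ducts, that a standing shock is stable where the duct widens and unstable where it narrows. For piecewise smooth perturbations and supersonic inflow, Xin and Yin \cite{XY} treated weak shocks in nozzles of small relative slope. Rauch, Xie and Xin \cite{RXX} removed both restrictions, assuming $A_x(\bar d)>0$. Periodically forced shocks have been studied in the class $C^1$ under smallness conditions on the slope \cite{ZQY,QWYZ}. For flows through a sonic point, Hong, Hsu, Lin and Liu \cite{HHLL} proved linear stability when $A_{xx}(0)>0$, and Tsuge \cite{Tsuge} constructed global bounded entropy solutions in certain Laval nozzles. The work closest to ours is \cite{OS}.

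Small $L^\infty$ data for homogeneous systems of two conservation laws on the line were treated by Glimm and Lax \cite{GL}. Bianchini, Colombo and Monti \cite{BCM} extended their theorem by front tracking. We follow these works in recovering the variation bound scale by scale, and in controlling the amplitude by integral estimates. Here the argument has to accommodate a source, reflecting boundaries, a sonic point and a strong shock. Our subsonic energy is a weighted form of the one in \cite{RXX,OS}. Lemma \ref{action} adapts to the system the comparison of a characteristic with a divide, familiar from the scalar theory \cite[Chapter XI]{Daf}.

\paragraph{Main ideas of the proof.}
The spreading of rarefaction waves keeps the total variation bounded, though not small. This is enough to transport each Riemann invariant along its characteristics, with an error quadratic in the amplitude of the \emph{other} family. A weak compactness argument then transfers the decay of the linearized problem to the nonlinear solution in the supremum norm.

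Two slow quantities are left over. One is the amplitude $n$ of the waves of the first family near the throat. An integral inequality shows that a characteristic cannot carry this amplitude for longer than $O(n^{1/q-1})$. The errors accumulated in that time are harmless, because the second family is already much weaker. The other is the position of the shock, which follows $\dot d=-c_*(A(d)-A(\bar d))$ up to a small error.

\paragraph{Organization of the article.}
Section \ref{S2} reduces Theorems \ref{thA}--\ref{thB} to one a priori estimate. This estimate is proved for types (A), (C) and (B) in Sections \ref{S3}, \ref{S4} and \ref{S5}. Theorem \ref{thO} is proved in Section \ref{S6}. The appendices contain the construction of approximate solutions and a short-time bound.

\paragraph{Notation.}
The letters $c,C$ denote positive constants depending only on the stationary problem and on $q$. We write $X\asymp Y$ if $X=\theta Y$ with $c\le\theta\le C$. Always $\{i,j\}=\{1,2\}$ and $1/\infty=0$. Vectors are measured in the maximum norm. For type (B), a bar refers to $\bar U^-$ upstream of $d(t)$ and to $\bar U^+$ downstream. For the other types, ``upstream'' means all of $I$.

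\section{Stationary and approximate solutions}\label{S2}

The characteristic speeds and Riemann invariants are
\[
\lambda_{1,2}=u\mp a,\qquad R_{1,2}=u\mp\int_1^\rho\frac{a(\zeta)}{\zeta}\,d\zeta .
\]
With $\chi=\rho a'(\rho)/a\ge0$ we have $\partial\lambda_i/\partial R_i=(1+\chi)/2$ and $\partial\lambda_i/\partial R_j=(1-\chi)/2$. Smooth solutions satisfy
\begin{equation}\label{RI}
(\partial_t+\lambda_i\partial_x)R_i=S_i(x,R):=(-1)^{j}\,au\,A_x/A .
\end{equation}

\subsection{The stationary flow near the throat}

\begin{lem}\label{throat}
The stationary solution is $C^1$ on each side of the shock, and $|A_x|\le C|\bl_1||\bar U_x|$. For types (B) and (C), set $y(x)=\sgn(x)\sqrt{A(x)-A(0)}$. On some interval $[-r,r]$ this function is $C^1$, and
\[
y_x\ge0,\qquad \bl_1\asymp y,\qquad \bar R_{1x}\asymp|\bar U_x|\asymp y_x .
\]
If \eqref{ord1} holds with $q=1$, then $y_x\ge c$ there.
\end{lem}

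\begin{proof}
Bernoulli's law gives $\bar\rho=P(\bar u)$ with $P'=-uP/a^2$. Thus $\bar uP(\bar u)=Q/A$ and $(uP)'=P(1-u^2/a^2)$. This proves the first assertion away from the sonic point.

At the sonic speed, $uP$ has a nondegenerate maximum. By the Morse lemma, $\bar u$ is a $C^1$ function of $y$ with positive derivative. Along the Bernoulli curve, $dR_1/du=1+u/a$ and $d\lambda_1/du=1+\chi u/a$ are positive. It remains to show that $y_x=|A_x|/(2|y|)$ has a limit at $0$.

If $A_{xx}(0)>0$, which is the case when $q=1$, the limit is $(A_{xx}(0)/2)^{1/2}$. Otherwise let $M=\max_{|\xi|\le2|x|}|A_{xx}(\xi)|$. Taylor's formula at $x$, evaluated at $x-A_x(x)/M$, gives $A_x(x)^2\le2My(x)^2$. Hence the limit is zero.
\end{proof}

\subsection{Equations for the perturbation}

We introduce
\[
v_i=R_i-\bar R_i,\qquad z_i=\frac{\bl_iv_i}{\sqrt{\bar a\bar u}},\qquad b=\frac{(\bar a\bar u)_x}{2\bar a\bar u},\qquad \alpha=A(d)-A(\bar d),
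\]
with $\alpha=0$ for types (A) and (C). Instead of $\mathcal N$ we use the equivalent quantity
\[
N(t)=\max\{\|v(t)\|_{L^\infty},\ \kappa|\alpha(t)|\},
\]
where the constant $\kappa>0$ is specified after Lemma \ref{mode}. Up to $O(|v|^2)$, the perturbations of $\rho$, $m$ and $m^2/\rho+p$ are
\begin{equation}\label{exp}
\frac{\bar\rho}{2\bar a}\big(\bl_2^{\,l}v_2-\bl_1^{\,l}v_1\big)\quad\text{with } l=0,1,2,\text{ respectively}.
\end{equation}

By \eqref{RI}, the derivative of $v_i$ along an $i$-characteristic is
\begin{equation}\label{H}
H_i:=\bar R_{ix}\Big(\bl_i\frac{au}{\bar a\bar u}-\lambda_i\Big)=(b\bl_i-\bl_{ix})v_i-b\bl_jv_j+O(|v|^2).
\end{equation}
The expansion follows from $\bar R_{ix}=(-1)^j\bar u_x\bl_j/\bar a$ and $\bar a_x=-\bar\chi\bar u\bar u_x/\bar a$. The linearized system is therefore
\begin{equation}\label{lin}
\partial_t(z_i/\bl_i)+\partial_xz_i=-bz_j,\qquad i=1,2.
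\end{equation}

We also need two consequences of the conservation form. First, let
\[
w_i=m-\bar m-\bl_j(\rho-\bar\rho),\qquad
\Pi=\rho(u-\bar u)^2+p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)\ge0 .
\]
Subtract the stationary equation from \eqref{eq} and multiply by the left eigenvector $(-\bl_j,1)$. Using \eqref{exp} and Lemma \ref{throat}, we obtain
\begin{equation}\label{w}
\partial_tw_i+\partial_x(\bl_iw_i+\Pi)=O\big(|\bar U_x|(|z|+|v|^2)\big).
\end{equation}
Since $w_i=\bar\rho v_i+O(|v|^2)$ and $4\Pi=\bar\rho\{(v_1+v_2)^2+\bar\chi(v_2-v_1)^2\}+O(|v|^3)$,
\begin{equation}\label{leg}
(\lambda_i-\bl_i)w_i-\Pi=\tfrac14\bar\rho(1+\bar\chi)(v_i^2-v_j^2)+O(|v|^3).
\end{equation}
Second, given a constant state $U_0$, let $\beta=(1-\chi_0)/(2\rho_0)$, $\omega=1+\beta(\rho-\rho_0)$, and $G_i=\lambda_i\omega-\beta m$. For two $i$-characteristics $\gamma\le\gamma'$, conservation of mass gives
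\begin{equation}\label{width}
\frac{d}{dt}\int_\gamma^{\gamma'}\omega\,dx=G_i\Big|_\gamma^{\gamma'}+O\Big(\int_\gamma^{\gamma'}|A_x|\,dx\Big),
\qquad \frac{\partial G_i}{\partial R_i}(U_0)\ge\frac12,\quad \frac{\partial G_i}{\partial R_j}(U_0)=0 .
\end{equation}

We call the inlet, the exit and the two faces of the shock the \emph{boundaries}. The second family enters at the inlet and at the downstream face of the shock. The first family enters at a subsonic exit. Conditions \eqref{bc} imply
\begin{equation}\label{lbc}
z_2=z_1+O(N^2)\ \text{ at }x_1,\qquad z_1=(\bl_1/\bl_2)z_2\ \text{ at a subsonic exit}.
\end{equation}
At the shock we have the Rankine--Hugoniot conditions $\dot d[U]=[f(U)]$, where brackets denote jumps. As $[\bar m]=0$, they give $|\dot d|\le CN$. Near $\bar d$, the states $\bar U^\pm$ are $C^2$ functions of the area, and $\frac{d}{dA}\{A(\bar m^2/\bar\rho+\bar p)\}=\bar p$. Hence $A[\bar m^2/\bar\rho+\bar p]=[\bar p]\alpha+O(\alpha^2)$ at $x=d$. By \eqref{exp}, the downstream trace satisfies
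\begin{equation}\label{lrh}
z_2-z_1=c_1\dot d+O(|v^-|+N^2),\qquad \bl_2z_2-\bl_1z_1=-c_2\alpha+O(|v^-|+N^2).
\end{equation}
Here $v^-$ is the upstream trace, and $c_1,c_2>0$ because $[\bar\rho],[\bar p]>0$.

\subsection{Reduction to an a priori estimate}

Fix $\Lambda$ larger than all characteristic speeds in modulus.

\begin{dfn}\label{def}
Let $\ve\ge0$ and $K\ge1$. A piecewise $C^1$ function $U$, with a Lipschitz curve $d$ for type (B), is an \emph{$\ve$-solution} if the following hold.
\begin{enumerate}
\item[(P1)] It satisfies \eqref{bc} and the Rankine--Hugoniot conditions on $d$. The function $N$, taken right-continuous, has finitely many jumps, and $N(t)\le KN(t-0)+\ve$.
\item[(P2)] Green's formulas for \eqref{eq} and \eqref{ent}, with a $C^1$ multiplier $\varphi$ (nonnegative for \eqref{ent}), hold up to an error $\ve\|\varphi\|_{C^1}$. The region may be bounded by graphs of slope at most $\Lambda$ or by the paths in (P3).
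\item[(P3)] Each point $(t,x)$, with either one-sided value of $U$, is the end point of an \emph{$i$-path}. This is a piecewise Lipschitz curve $\gamma$ on an interval $[s_0,t]$, lying on one side of the shock, together with a choice $v(s)$ of one-sided value of $v$ on it. The two one-sided values differ by at most $\ve$ for almost every $s$. Moreover:
\begin{enumerate}
\item[(a)] $\gamma(s)-\int^s\lambda_i(U)\,d\tau$ has total variation at most $\ve$.
\item[(b)] If $0\le s'-s\le\min\{1,\max\{s,\sqrt\ve\}\}$, then
\[
\Big|v_i(s')-v_i(s)-\int_s^{s'}H_i\,d\tau\Big|\le K\sup|v_j|^2+\ve ,
\]
the supremum being taken on that side of the shock during $[s,s']$.
\item[(c)] Either $s_0=0$, or the path starts on a boundary where family $i$ enters. In the latter case, $v_i(s_0)$ is within $\ve$ of the interval between the boundary values of $v_i$ at times $s_0\pm0$.
\end{enumerate}
\end{enumerate}
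\end{dfn}

A classical solution close to $\bar U$ is a $0$-solution. The next two lemmas are proved in Appendices \ref{SA} and \ref{SB}.

\begin{lem}\label{exist}
There are constants $K$ and $n_\sharp>0$ with the following property. Let $\mathcal N(0)\le\delta$ with $\delta$ small, let $T_*>0$, and let $\ve>0$ be small. Then there is an $\ve$-solution with $N(0)\le C(\delta+\sqrt\ve)$ which can be continued in $[0,T_*]$ as long as $N\le n_\sharp$. Its initial value tends to $U^0$ in $L^1$ as $\ve\to0$, and $d(0)=d^0$. For $0<s<t$,
\[
\mathrm{TV}\,U(s)\le\frac{C}{\min\{s,1\}},\qquad \|U(t)-U(s)\|_{L^1}\le\frac{C(t-s)}{\min\{s,1\}}+\ve ,
\]
and the variation on $[s,t]$ of the traces at $x_1$ and $x_2$ is bounded independently of $\ve$.
\end{lem}

\begin{lem}\label{short}
There are $t_*,n_*,C_*>0$ such that, for every $\ve$-solution, the conditions $0\le t-s\le t_*$, $n:=\sup_{[s,t]}N\le n_*$ and $\ve\le n^6$ imply $n\le C_*N(s)$.
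\end{lem}

From now on, $q$ is the order asserted in the relevant theorem.

\begin{pro}\label{apriori}
There are $T,L>0$ such that the following holds for all small $n>0$. Let $\ve\le n^6$ and $t_0\ge T+1$, and suppose that an $\ve$-solution satisfies $N\le n$ on $[t_0-T,t_0]$. Set $t_1=t_0+Ln^{1/q-1}+T$. Then, as far as the solution is defined,
\[
N\le\tfrac32n\ \text{ on }[t_0,t_1],\qquad N\le\tfrac12n\ \text{ on }[t_1-T,t_1].
\]
\end{pro}

\begin{proof}[Proof of Theorems \ref{thA}--\ref{thB}]
We may assume $\delta>0$. Fix $T_*$ and take the $\ve$-solution of Lemma \ref{exist}. For small $\delta_0$ and $\ve$, (P1) and finitely many applications of Lemma \ref{short} give $N\le n_0:=C\delta$ on $[0,T+1]$. Apply Proposition \ref{apriori} successively with
\[
n_l=2^{-l}n_0,\qquad t_0=T+1,\qquad t_{l+1}=t_l+Ln_l^{1/q-1}+T .
\]
Only finitely many steps occur before $T_*$, so $\ve\le n_l^6$ holds in all of them if $\ve$ is small. The solution therefore reaches $T_*$, and $N\le2n_l$ on $[t_l,t_{l+1}]$. We have $t_{l+1}\le C(l+1)$ if $q=1$, and $t_{l+1}\le Cn_l^{1/q-1}$ if $q>1$. This gives \eqref{rate} for the $\ve$-solution.

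Let $T_*\to\infty$ and $\ve\to0$. By Helly's theorem, a subsequence converges in $L^1(I)$ at every time, and the curves $d$ converge locally uniformly. The limit $U$ satisfies \eqref{rate}, and by (P2) it satisfies \eqref{eq} and \eqref{ent} with initial value $U^0$. Along a further subsequence, the traces at an end of $I$ converge almost everywhere to some $U_b$. Green's formula shows that $f(U_b)$ is the trace of $f(U)$. Since $f$ is injective near a nonsonic state, $U_b$ is the trace of $U$, and \eqref{bc} follows.
\end{proof}

It remains to prove Proposition \ref{apriori}. By (P1), stopping at the first time at which $N\ge2n$, we may assume in its proof that
\begin{equation}\label{boot}
N\le3Kn\quad\text{on the time interval considered}.
\end{equation}

We call a quantity $X(t)$ \emph{negligible} if for every $\eta>0$ there are $T,n_\eta>0$ such that $|X(t)|\le\eta n$ whenever
\[
n\le n_\eta,\qquad \ve\le n^6,\qquad t\ge T+1,\qquad N\le n\ \text{ on }[t-T,t].
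\]
To verify this property we use \emph{vanishing sequences}. These are $\ve_k$-solutions, translated in time so that they start no later than $-k-1$, with $N\le n_k\to0$ on $[-k,0]$ and $\ve_k\le n_k^6$. By contradiction, $X$ is negligible if every vanishing sequence has a subsequence with $X(0)=o(n_k)$.

\begin{lem}\label{limit}
Along a subsequence of a vanishing sequence, $z/n_k$ converges weakly-$*$ to a solution $\hat z$ of \eqref{lin} for $t<0$, with $|\hat z_i|\le C|\bl_i|$. The boundary traces converge weakly to those of $\hat z$. If $\hat z$ is a $C^1$ function of $x$ alone on one side of the shock, then $z_i/n_k-\hat z_i$ changes by $o(1)$ along the $i$-paths on that side, uniformly on bounded time intervals.
\end{lem}

\begin{proof}
We have $d\to\bar d$ and $\dot d\to0$ uniformly. The functions $W_k=(U-\bar U)/n_k$ are bounded. By (P2), they satisfy Green's formula for
\[
W_t+(Df(\bar U)W)_x=D_Ug(x,\bar U)W
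\]
up to $o(1)$. Their weak limit thus solves this system, which is \eqref{lin}.

Let $\gamma_k$ be boundaries or $i$-paths. Along a subsequence they converge, with their slopes, to a vertical line or to a solution of $\dot x=\bl_i(x)$. Green's formula on one side of $\gamma_k$ shows that $(Df(\bar U)-\dot\gamma_k)W_k$, restricted to $\gamma_k$, converges weakly to the corresponding trace of the limit. On a boundary the matrix is invertible, so the full trace converges. On an $i$-path we obtain the weak convergence of $z_j/n_k$. Finally, (P3) and \eqref{H} give
\[
\Big[\frac{z_i}{n_k}-\hat z_i\Big]_s^{s'}=-\int_s^{s'}b\bl_i\Big(\frac{z_j}{n_k}-\hat z_j\Big)d\tau+o(1)=o(1)
\]
along $\gamma_k$. The convergence is uniform because the sequence of paths was arbitrary.
\end{proof}

Each $\hat z_i$ is Lipschitz along almost every $i$-characteristic of \eqref{lin}. This justifies the energy computations below.

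\section{Subsonic problem}\label{S3}

In this section $\bar U$ is of type (A).

\subsection{Basic estimate}

Fix $M>2\sup|b|$ and let $\mu=\mu_0e^{Mx}$ with $\mu_0>0$ small. In a subsonic region, set
\[
J=(1-\mu)\frac{\hat z_2^2}{\bl_2}+(1+\mu)\frac{\hat z_1^2}{|\bl_1|},\qquad \Phi=(1-\mu)\hat z_2^2-(1+\mu)\hat z_1^2 .
\]
By \eqref{lin},
\begin{equation}\label{energy}
J_t+\Phi_x=-\mu\{M(\hat z_1^2+\hat z_2^2)-4b\hat z_1\hat z_2\}\le-c|\hat z|^2,\qquad 0\le J\le C|\hat z| .
\end{equation}
By \eqref{lbc}, $\Phi\le0$ at the inlet. Since $|\bl_1|<\bl_2$, we also have $\Phi\ge0$ at a subsonic exit if $\mu_0$ is small.

\begin{lem}\label{negA}
The quantity $\|v(t)\|_{L^\infty}$ is negligible.
\end{lem}

\begin{proof}
Take a vanishing sequence. By \eqref{energy}, $\mathcal J=\int_IJ\,dx$ satisfies $\mathcal J'\le-c\mathcal J^2$. A nonnegative solution of this inequality on $(-\infty,0)$ is zero. Hence $\hat z=0$.

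Fix $s>0$. Starting from any point at time $0$, follow a path backward until time $-s$, changing the family whenever a boundary is reached. The number of legs is bounded independently of $k$. By Lemma \ref{limit}, the transported component of $z$ changes by $o(n_k)$ on each leg. By (P3c) and \eqref{lbc}, up to $o(n_k)$, a reflection at the inlet does not increase its modulus. A reflection at the exit multiplies it by at most $\vartheta=|\bl_1/\bl_2|(x_2)<1$. There are at least $cs-1$ reflections at the exit. Thus
\[
\limsup_{k\to\infty}\|z(0)\|_{L^\infty}/n_k\le C\vartheta^{cs-1},
\]
and we let $s\to\infty$.
\end{proof}

\subsection{Completion of the a priori estimate}

By \eqref{boot} and Lemma \ref{negA} with $\eta=1/(6K)$, we have $N\le n/2$ for $t\ge t_0$. This proves Proposition \ref{apriori} for type (A).

\section{Transonic problem 1: the throat}\label{S4}

In this section $\bar U$ is of type (B) or (C), and we work upstream of the shock.

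\subsection{Basic estimates}

\begin{lem}\label{negC}
The supremum of $|z(t,\cdot)|$ over the upstream region is negligible.
\end{lem}

\begin{proof}
Take a vanishing sequence. Integrate \eqref{energy} over $(x_1,x)$ and let $x\uparrow0$. Since $\Phi\ge-C\bl_1^2$, no energy enters at the throat. As in Lemma \ref{negA}, $\hat z=0$ for $x<0$.

The equation for $\hat z_2$ now gives $|\hat z_2|\le Cx$ for $x>0$, so $\hat z\to0$ uniformly as $x\downarrow0$. In the supersonic region,
\[
\partial_t\Big(e^{-Mx}\sum_i\frac{\hat z_i^2}{\bl_i}\Big)+\partial_x\Big(e^{-Mx}\sum_i\hat z_i^2\Big)\le-c|\hat z|^2 .
\]
The density lies between $0$ and $C|\hat z|$, and the flux at the right end is outgoing. The same argument gives $\hat z=0$ there.

Followed backward, all solutions of $\dot x=\bl_1(x)$ tend to $0$, uniformly in the starting point. Given $\eta>0$, we can therefore choose $s$ such that, for large $k$, a $1$-path followed backward for time $s$ reaches the set $|\bl_1|\le\eta$. There $|z_1|\le C\eta n_k$. By Lemma \ref{limit}, $z_1=o(n_k)$ uniformly on bounded time intervals. A $2$-path reaches the inlet in bounded time, so \eqref{lbc} and Lemma \ref{limit} give $z_2=o(n_k)$ as well.
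\end{proof}

Lemma \ref{negC} does not control $v_1$ at the throat, where $\bl_1=0$. For this we use genuine nonlinearity. The next lemma holds for all three types and on both sides of the shock.

\begin{lem}\label{action}
Let $\gamma$ be an $i$-path and $\bar\gamma$ a solution of $\dot x=\bl_i(x)$, on the same side of the shock during $[s,t]$. If $N$ is small, then
\[
\int_s^t(cv_i^2-Cv_j^2)\big|_\gamma\,d\tau\le\Big[\int_{\bar\gamma}^{\gamma}w_i\,dx\Big]_s^t+C\int_s^t\Big|\int_{\bar\gamma}^{\gamma}|\bar U_x|(|z|+|v|^2)\,dx\Big|\,d\tau+C\ve .
\]
\end{lem}

\begin{proof}
Integrate \eqref{w} from $\bar\gamma$ to $\gamma$. The curve $\gamma$ contributes $(\lambda_i-\bl_i)w_i-\Pi$ to the time derivative of $\int_{\bar\gamma}^\gamma w_i\,dx$. The curve $\bar\gamma$ contributes $\Pi\ge0$. This holds for either order of the curves. Now use \eqref{leg}.
\end{proof}

\subsection{Completion of the a priori estimate}

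The following proposition is Proposition \ref{apriori} for type (C), and its upstream part for type (B).

\begin{pro}\label{up}
Let $L$ be large, then $T$ large, and then $n$ small. Under the hypotheses of Proposition \ref{apriori} and \eqref{boot}, the upstream perturbation satisfies $|v|\le\frac54n$ on $[t_0,t_1]$ and $|v|\le\frac12n$ on $[t_1-T,t_1]$.
\end{pro}

\begin{proof}
Let $\eta>0$ be small, to be chosen after $L$. By Lemma \ref{negC}, for large $T$ and small $n$,
\begin{equation}\label{cone}
|z|+|v_2|\le\eta n\quad\text{for }t\ge t_0 .
\end{equation}
In particular $|v|\le C\eta n$ for $|x|\ge r/2$. It remains to estimate $v_1(t,x)$ for $|x|\le r/2$. Let $\gamma$ be the $1$-path ending at $(t,x)$. It stays in $(-r,r)$ during $[t_0,t]$, because $\lambda_1$ has the sign of $x$ for $|x|\ge r/2$.

\emph{Step 1: the amplitude does not grow.}
If $r$ was fixed small enough, the first expression in \eqref{H} gives
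\begin{equation}\label{damp}
H_1=-\bar R_{1x}(k_1v_1+k_2v_2),\qquad k_1\ge c,\quad|k_2|\le C,\quad\bar R_{1x}\ge0 .
\end{equation}
Hence $v_1H_1\le0$ whenever $|v_1|\ge C\eta n$. By \eqref{cone}, the errors in (P3b) add up on $[t_0,t]$ to at most
\[
(T+L/n+1)(K\eta^2n^2+\ve)\le(L+1)(K\eta^2n+n^5),
\]
provided that $n\le1/(T+1)$. This is at most $n/16$ if $\eta$ and $n$ are small in terms of $L$. Integrating from the last time at which $v_1\sgn v_1(t,x)\le C\eta n$, if there is one, we obtain
\begin{equation}\label{mono}
|v_1(t,x)|\le|v_1(s,\gamma(s))|+n/4\quad\text{for }t_0\le s\le t .
\end{equation}
Taking $s=t_0$ proves the first assertion.

\emph{Step 2: a large amplitude has a bounded lifetime.}
Suppose that $|v_1(t,x)|>n/2$. By \eqref{mono}, $|v_1|\ge n/4$ on $\gamma$ throughout $[t_0,t]$. Its sign is constant, since its jumps are at most $n/16$. It suffices to show that
\begin{equation}\label{life}
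t-t_0\le Cn^{1/q-1},
\end{equation}
with $C$ independent of $L$ and $\eta$.

If $q=1$, then $\bar R_{1x}\ge c$. By \eqref{damp}, $H_1\sgn v_1\le-cn$ on $\gamma$, and \eqref{life} follows.

Let $q>1$, and consider the interval $Z=\{x:|y(x)|\le K_0n\}$. If the constant $K_0$ is large, then $\lambda_1\sgn x\ge c|y|$ outside $Z$. Let $s_1$ be the last time in $[t_0,t]$ at which $\gamma\in Z$, or $s_1=t_0$ if there is none. After $s_1$ the path moves outward, so
\[
t-s_1\le C\int_{-r}^r\frac{dx}{\max\{n,|y(x)|\}}\le Cn^{1/q-1}.
\]
Here we used \eqref{ord1} if $q<\infty$.

Before $s_1$ the path stays within distance $\ve$ of $Z$, since otherwise it could not return. By Lemma \ref{throat}, during this period
\[
|\gamma|\le Cn^{1/q},\qquad \Big|\int_0^\gamma|\bar U_x|\,dx\Big|\le C|y(\gamma)|\le Cn .
\]
The throat $\bar\gamma\equiv0$ solves $\dot x=\bl_1(x)$. Lemma \ref{action} and \eqref{cone} therefore give
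\[
(cn^2-C\eta n^2-Cn^3)(s_1-t_0)\le Cn^{1+1/q}.
\]
For small $\eta$ and $n$ this completes the proof of \eqref{life}.
\end{proof}

\section{Transonic problem 2: the throat and the shock}\label{S5}

In this section $\bar U$ is of type (B). We estimate the flow downstream of the shock.

\subsection{Basic estimates}

With unperturbed upstream flow, the linear part of \eqref{lrh} is
\begin{equation}\label{XY}
z_2-z_1=c_1X,\qquad \bl_2z_2-\bl_1z_1=-c_2Y\quad\text{at }x=\bar d,
\end{equation}
where $X$ stands for $\dot d$ and $Y$ for $\alpha$. As $\bl_2z_2-\bl_1z_1=\bar u(z_2-z_1)+\bar a(z_2+z_1)$, it follows that
\begin{equation}\label{flux}
z_2^2-z_1^2=-\frac{c_1}{\bar a}X(c_2Y+c_1\bar uX)\le-c_3XY,\qquad c_3=\frac{c_1c_2}{\bar a}>0 .
\end{equation}

\begin{lem}\label{mode}
In the downstream region, \eqref{lin} has a stationary $C^1$ solution $z^*(x)$ which satisfies the exit condition in \eqref{lbc}, and \eqref{XY} with $Y=1$ and $X=-c_*<0$.
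\end{lem}

\begin{proof}
Solve $\partial_xz_i=-bz_j$ from a nonzero value satisfying the exit condition. Then $z_2^2-z_1^2$ is a positive constant. Define $X,Y$ by \eqref{XY}. By \eqref{flux}, $XY<0$, and we divide the solution by $Y$.
\end{proof}

We extend $z^*$ slightly past $\bar d$ by its differential equation. Set $v_i^*=\sqrt{\bar a\bar u}\,z_i^*/\bl_i$ and $\kappa=2\sup|v^*|$.

\begin{lem}\label{negB}
The quantities $\|v-\alpha v^*\|_{L^\infty(d,x_2)}$ and $\dot d+c_*\alpha$ are negligible.
\end{lem}

\begin{proof}
Take a vanishing sequence. Along a subsequence, $\dot d/n_k$ converges weakly-$*$ to some $X$, and $\alpha/n_k$ converges locally uniformly to a bounded function $Y$ with $\dot Y=A_x(\bar d)X$. By Lemma \ref{negC}, $v^-=o(n_k)$ on bounded time intervals. Hence $\hat z$ satisfies \eqref{XY}. By \eqref{flux} and $|Y|\le C|\hat z(t,\bar d)|$, the flux in \eqref{energy} obeys
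\[
\Phi(t,\bar d)\le-c_3XY-cY^2 .
\]

If $A_x(\bar d)>0$, let $\mathcal J=\int_{\bar d}^{x_2}J\,dx+c_3Y^2/(2A_x(\bar d))$. Then $\mathcal J'\le-c\mathcal J^2$, so $\hat z=0$ and $Y=0$. If $A_x(\bar d)=0$, then $Y$ is constant. The difference $\hat z-Yz^*$ solves the same problem with $Y=0$, and it vanishes by the same argument without the last term of $\mathcal J$. In both cases $Y$ is constant and $\hat z=Yz^*$.

Now repeat the second part of the proof of Lemma \ref{negA} for $z/n_k-Yz^*$. By \eqref{lrh}, the reflection coefficient at the shock is $\bl_1/\bl_2$, which has modulus less than one. We find that $z/n_k-Yz^*\to0$ uniformly at time $0$. The first relation in \eqref{lrh} then gives $\dot d(0)/n_k\to-c_*Y$.
\end{proof}

\subsection{Completion of the a priori estimate}

\begin{proof}[Proof of Proposition \ref{apriori} for type (B)]
The upstream region is covered by Proposition \ref{up}. Let $\eta>0$ be small. By \eqref{boot} and Lemma \ref{negB}, for large $T$, small $n$ and $t\ge t_0$,
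\begin{equation}\label{ode}
\|v\|_{L^\infty(d,x_2)}\le\tfrac12\kappa|\alpha|+\eta n,\qquad|\dot d+c_*\alpha|\le\eta n .
\end{equation}
Thus $d$ moves toward $\bar d$ with speed at least $cn$ whenever $\kappa|\alpha|\ge n/2$. Since $A$ is increasing, $\kappa|\alpha|\le n$ for $t\ge t_0$.

We have $|d(t_0)-\bar d|\le Cn^{1/q}$, by \eqref{ord2} if $q<\infty$. After a time $Cn^{1/q-1}$, therefore, $\kappa|\alpha|\le n/2$, and this inequality persists. The first estimate in \eqref{ode} completes the proof.
\end{proof}

\section{Optimality}\label{S6}

\begin{proof}[Proof of Theorem \ref{thO}]
Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$. For small $n$ and $\ell$, consider
\begin{equation}\label{data}
\rho^0=\bar\rho,\qquad m^0=\bar m+n\varphi(x/\ell),\qquad d^0=\bar d .
\end{equation}

(i) Suppose that $A-A(0)\le C|x|^{2q}$, and take $\ell=n^{1/q}$. The solution satisfies $N\le Cn$. By Lemma \ref{throat}, $|\bl_1|\le Cn$ on $[-\ell,\ell]$ and $\int_{-\ell}^\ell|\bar U_x|\,dx\le Cn$. So \eqref{w} gives
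\[
\Big|\frac{d}{dt}\int\varphi(x/\ell)w_1\,dx\Big|\le Cn^2 .
\]
The integral equals $n\ell\int\varphi^2$ at $t=0$. Hence $\mathcal N(t)\ge cn$ at $t=c'\ell/n=c'n^{1/q-1}$, for a small constant $c'$. Choosing $n$ in terms of $t$ proves the claim.

In the other case, take $d^0=\bar d+\ell$ and $U^0=\bar U^\pm$ on the two sides of $d^0$. Then $|\dot d|\le CN\le C\ell^q$. At $t=c'\ell^{1-q}$ we still have $d-\bar d\ge\ell/2$, so $\mathcal N(t)\ge c\ell^q$.

(ii) Since $A$ has a local minimum at $0$, also $A_{xxx}(0)=0$. Thus $|A_x|\le C|x|^3$ and $|\bar U-\bar U(0)|\le Cx^2$ near $0$. Take $n=\ell^{7/4}$ in \eqref{data}. The $H^2$ norm of the perturbation is $O(\ell^{1/4})$.

Suppose that a global classical solution exists. It is a $0$-solution while $N$ is small, so Lemma \ref{short} and Proposition \ref{apriori} give $N\le Cn$ for all time. Fix a large $B$ and let $\ell\to0$. For $t\le B\ell/n$, the $1$-characteristics $\gamma,\gamma'$ issuing from $0$ and $\ell$ stay in $|x|\le CB\ell$, where $|U-\bar U(0)|\le Cn$. By \eqref{RI}, $R_1$ changes along them by $O(B^4\ell^4/n)=o(n)$. Therefore $R_1|_\gamma^{\gamma'}\le-cn$ throughout. Now \eqref{width} with $U_0=\bar U(0)$ yields
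\[
0\le\int_\gamma^{\gamma'}\omega\,dx\le2\ell-cnt ,
\]
with $c$ independent of $B$. This is impossible at $t=B\ell/n$.
\end{proof}

\appendix

\section{Construction of approximate solutions}\label{SA}

We prove Lemma \ref{exist}. We combine front tracking for two conservation laws \cite{DiP,BC} with fractional steps for the source \cite{DH,AG}. In addition, we sample the solution from time to time on a coarser mesh, on which the spreading of rarefactions becomes visible. The shock $d$ is called the main shock, and is treated as a boundary. Throughout, $N\le n_\sharp$.

\subsection{The scheme}

The \emph{size} of a small $i$-wave is its jump $\sigma$ in $R_i$. For a rarefaction, $\sigma>0$ and $R_j$ is constant. For a shock, $\sigma<0$ and the jump in $R_j$ is $\sigma^3$ times a $C^1$ function of $\sigma$ and the left state. We use two facts.
\begin{enumerate}
\item[(W1)] When waves $\sigma',\sigma''$ collide, each outgoing size differs from the sum of the incoming sizes of its family by at most $C|\sigma'\sigma''|(|\sigma'|+|\sigma''|)$; see \cite{GL,BC}.
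\item[(W2)] The Riemann problem at a boundary is solved by one wave of the entering family, if there is one, together with a new value of $\dot d$ at the main shock. The solution is Lipschitz in the data. In particular, a wave of size $\sigma$ hitting a boundary emits a wave of size $O(\sigma)$.
\end{enumerate}
Fact (W2) follows from the implicit function theorem, since the linear parts of \eqref{lbc} and \eqref{lrh} determine the entering component and $\dot d$.

Divide time into \emph{stages}. Their lengths start at $\sqrt\ve$, double as long as they do not exceed a small constant $\tau_\sharp$, and then remain constant. A time interval as in (P3b) meets at most $C/\tau_\sharp$ stages. Initially, replace $U^0$ on each side of $d^0$ by its averages over cells of length between $\sqrt\ve$ and $2\sqrt\ve$.

Let $\nu\ll\ve$, with $\sqrt\ve/\nu$ an integer. All Riemann problems are solved with the exact wave curves. An outgoing wave is \emph{newborn} if it starts on a boundary or at the beginning of a stage, or if no wave of its family is incoming. A newborn rarefaction is split into fronts of size at most $\nu$. Every other wave is kept as one front. A rarefaction front moves with a speed between its two characteristic speeds, and a shock with its Rankine--Hugoniot speed. We perturb the speeds of the small fronts by at most $\nu$, preserving these inequalities and the Lax inequalities. In this way each interaction involves just two fronts, or one front and a boundary, and does not occur at a time in $\nu\mathbb N$. Two further operations are performed.
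\begin{itemize}
\item \emph{Sampling.} At the end of a stage, divide each side of the main shock into cells of length between $\sqrt\nu$ and $2\sqrt\nu$. On each cell, replace $R$ by its value at one point of the cell. In a cell adjacent to a boundary, use the boundary value.
\item \emph{Source step.} At times in $\nu\mathbb N$, after any sampling, replace $R$ by $R+\nu S(\tilde x,R)$ and solve the Riemann problems. Here $\tilde x$ is a nondecreasing step function of $x$ with $|\tilde x-x|\le\nu$, whose jumps avoid the fronts.
\end{itemize}

Let $\ell_0$ be a small fixed fraction of the distances between the inlet, the exit and, for type (B), $\bar d$. We prove the following by induction, for suitable constants $1\le K_1\le K_2$.
\begin{enumerate}
\item[(V)] At the beginning of a stage of length $\tau$, before the source step, $R_i$ has variation at most $K_2$ on each interval of length at most $\tau$ on one side of the main shock. The variation is at most $K_1$ unless the interval is within distance $\ell_0$ of a boundary through which family $i$ enters that side.
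\end{enumerate}
This holds initially. Below, $C'$ denotes constants that may depend on $K_2$, while $C$ does not. Neither depends on $n_\sharp$, $\tau_\sharp$, $\ve$ or $\nu$. We set $\theta=n_\sharp+\tau_\sharp$, which will be small in terms of $K_2$.

\subsection{Estimates within a stage}

Assume (V), and consider a trapezoid of height $\tau$ in this stage, with top of length $4\tau$ and sides of slopes $\pm\Lambda$, intersected with the nozzle. No front enters through these sides. The trapezoid meets at most one of the inlet, the exit and the main shock.

Let $\mathcal V$ be the sum of $|\sigma|$ over its small fronts, with a large fixed weight on those moving toward that boundary. Let $\mathcal Q$ be Glimm's sum of $|\sigma'\sigma''|$ over approaching pairs. Initially $\mathcal V\le CK_2$. The changes at a collision, a reflection and a source step are, respectively,
\begin{align*}
\Delta\mathcal V&\le Cn_\sharp|\sigma'\sigma''|, & \Delta\mathcal Q&\le-(1-Cn_\sharp\mathcal V)|\sigma'\sigma''|,\\
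\Delta\mathcal V&\le-|\sigma|, & \Delta\mathcal Q&\le C\mathcal V|\sigma|,\\
\Delta\mathcal V&\le C\nu(1+\mathcal V), & \Delta\mathcal Q&\le C\nu(1+\mathcal V)^2 .
\end{align*}
Choose $\kappa'$ small in terms of $K_2$, and $n_\sharp\ll\kappa'$. Then $\mathcal V+\kappa'\mathcal Q$ decreases by at least $\kappa'|\sigma'\sigma''|/2$ at a collision and $|\sigma|/2$ at a reflection. Consequently $\mathcal V$, the sum of $|\sigma'\sigma''|$ over all collisions, and the total size of the fronts hitting the boundary are at most $C'$.

Let $\mathcal P$ be the total \emph{production}, that is, the sum of the discrepancies in (W1) and of the absolute changes of size at source steps. Then
\begin{equation}\label{prod}
\mathcal P\le C'\theta .
\end{equation}
The total size of the $j$-fronts met by a curve with speed close to $\lambda_i$ is also at most $C'$. Indeed, the total size of those approaching it increases only by production or emission from the boundary, and it decreases at every crossing.

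The size of a rarefaction front is multiplied by at most $1+C|\sigma|$ when it crosses a front of size $\sigma$, and by at most $1+C\nu$ at a source step. It decreases on meeting a shock of its own family. Hence all rarefaction fronts have size at most $C'\nu$.

Next we check that interactions cannot accumulate at a time $\bar t$; compare \cite{BC,AG}. Between source steps, the number of fronts increases only when a newborn rarefaction exceeds $\nu$. Each such event lowers $\mathcal V+\kappa'\mathcal Q$ by a definite amount. So the number of fronts, including the main shock, is constant just before $\bar t$. Each collision then has two outgoing fronts, a $1$-front on the left and a $2$-front on the right. Label the fronts in their order, and consider those that interact infinitely often and converge to one accumulation point. Unless this point is a subsonic exit, the rightmost one is eventually a $2$-front. Unless it is the inlet, the leftmost one is eventually a $1$-front. But a $2$-front recedes from the inlet, from the main shock if that is on its left, and from a $1$-front on its left on the same side of the main shock. A $1$-front recedes from a subsonic exit. In every case we have a contradiction.

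Since all fronts satisfy the jump relations up to $C'\nu|\sigma|$, and the source steps form a Riemann sum, Green's formulas in the trapezoid hold up to $C'\nu\|\varphi\|_{C^1}$. Sampling changes $U$ on its top by at most $C'\sqrt\nu$ in $L^1$.

\subsection{Construction of paths}

Within a stage, an $i$-path is traced backward with speed $\lambda_i(U)$. It crosses $j$-fronts, but it never crosses an $i$-front. By the Lax inequalities it cannot run into an $i$-shock. If it runs into an $i$-rarefaction front, it slides along that front on the same side, with an error at most $C'\nu$ in its speed.

At an interaction or source step with incoming $i$-fronts, the path continues on the same side of all of them as it was of the outgoing one. If they cancel exactly, we take the left side. If there is no incoming $i$-front, the path continues with its own speed. In all cases, the two values of $R$ on the path are joined around the interaction point by $j$-fronts and newborn $i$-fronts only. A newborn $i$-wave at a collision is cubic in the incoming $j$-waves, by (W1). At a source step it has size $O(\nu|\sigma|+\nu^2)$, where $\sigma$ is the size of the incoming $j$-front, if any.

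Every $j$-front has $|\sigma|\le2\sup|v_j|$, and those met have total size at most $C'$. Thus, apart from the increments $\nu S_i$, the total change of $R_i$ along the path during the stage is at most
\[
C'\sup|v_j|^2+C'\nu .
\]
As $R$ has variation at most $C'$ along the path, the increments $\nu S_i$ add up to $\int S_i\,dt$ with error at most $C'\nu$. If the path reaches a boundary, it ends in a state of the emitted wave or in the boundary state. This gives (P3c).

At the beginning of a later stage, the path arrives in a cell or between two cells. In the first case we move it to the sampling point. In the second case let $\xi<\xi'$ be the two sampling points, and let $\epsilon'=C'(\nu+\sup|v_j|^3)$. Either the value of $R_i$ on the path is within $\epsilon'$ of $R_i(\xi)$ or $R_i(\xi')$, or it lies between them and $R_i(\xi)<R_i(\xi')$. Before sampling, all upward jumps of $R_i$ are at most $\epsilon'$. So there is a point of $[\xi,\xi']$ at which $R_i$ is within $\epsilon'$ of the value on the path. We continue from that point, after a displacement of $O(\sqrt\nu)$.

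\subsection{Recovery of the variation bound}

Let $\xi_0<\xi_1<\cdots$ be the sampling points in an interval of length at most $3\tau$ at the end of the stage, on one side of the main shock. There are at most $C\tau/\sqrt\nu$ of them. Their $i$-paths $\gamma_l$ are ordered and lie in one trapezoid. Put $\Delta_l(t)=R_i|_{\gamma_{l-1}}^{\gamma_l}$, and let $\Delta_l$ be its final value.

First consider the paths that reach the beginning of the stage. The signed sum of the sizes of the $i$-fronts between two paths changes only by production. The $j$-fronts contribute only cubic terms to $\Delta_l(t)$. By \eqref{prod},
\[
\sum_l|\Delta_l(t)-\Delta_l|\le C'\theta .
\]
On this side of the main shock, $U$ is within $C\theta$ of a constant $U_0$ in the trapezoid. Sum \eqref{width} over the $l$ with $\Delta_l>0$ and integrate in time. Since $0<\omega\le2$ and $\mathcal V\le C'$, we obtain
\[
6\tau\ge\frac\tau2\sum_l\max\{\Delta_l,0\}-C'\theta\tau-C'\sqrt\nu\,\tau .
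\]
The last term accounts for an error $C'\nu$ for each $l$. The oscillation of $R_i$ is $O(\theta)$, so
\begin{equation}\label{ol}
\sum_l|\Delta_l|\le24+C'(\theta+\sqrt\nu).
\end{equation}

The remaining paths start on a boundary where family $i$ enters. The $i$-fronts between them have total size at most $\mathcal P$ plus the total emitted by that boundary. By (W2) and the second part of (V), applied to the families moving toward the boundary, this is at most $CK_1+C'\theta$. The one interval between the two groups of paths contributes $O(\theta)$.

Choose $K_1=25$, then $K_2$ as a large multiple of $K_1$, and then $\theta$ and $\nu$ small. The next stage has length at most $2\tau$, so \eqref{ol} and the last paragraph give (V) for that stage.

Finally fix $\ve$ and $T_*$. Only finitely many trapezoids are involved, so all errors containing a power of $\nu$ add up to at most $\ve$ when $\nu$ is small. This gives (P2) and (P3); for (P3b) we subtract $\bar R_i(\gamma)$ and use (P3a). Property (P1) follows from the Lipschitz solvability of the Riemann problems. The stage containing time $s$ has length at least $c\min\{s,1\}$, which gives the variation bound and the $L^1$ continuity in time. The bound on the traces follows from that on the fronts hitting the boundary. The proof of Lemma \ref{exist} is complete.

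\section{The short-time estimate}\label{SB}

Adding the errors in (P3b) over all the initial stages would lose a factor $|\log\ve|$. We use Lemma \ref{action} instead, together with the relative energy
\[
\mathcal E=\tfrac12\rho(u-\bar u)^2+e(\rho)-e(\bar\rho)-e'(\bar\rho)(\rho-\bar\rho),\qquad
\mathcal F=u\mathcal E+(p-\bar p)(u-\bar u).
\]
From \eqref{eq}, \eqref{ent} and \eqref{exp},
\begin{equation}\label{rel}
\mathcal E_t+\mathcal F_x\le C|v|^2,\qquad
(\mathcal E,\mathcal F)=\frac{\bar\rho}{4}\big(v_1^2+v_2^2,\ \bl_1v_1^2+\bl_2v_2^2\big)+O(|v|^3).
\end{equation}

\begin{proof}[Proof of Lemma \ref{short}]
Suppose the lemma is false. After translating time, there is a sequence of $\ve$-solutions on intervals $[0,\bar t]$ such that
\[
\bar t\to0,\qquad n=\sup_{[0,\bar t]}N\to0,\qquad\ve\le n^6,\qquad N(0)=o(n).
\]
Since $|\dot d|\le Cn$, we have $\alpha=o(n)$. We shall show that $v=o(n)$ uniformly, which is a contradiction.

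Fix $(t,x)$ with $t\le\bar t$, and let $\gamma$ be its $i$-path. Let $\mathcal C$ be the backward cone of slope $\Lambda$ with this vertex, restricted to the nozzle and to the same side of the shock. It meets at most one boundary. We claim that $v_i(t,x)=o(n)$ under two conditions:
\begin{enumerate}
\item[(1)] $v_i=o(n)$ on any boundary in $\mathcal C$ at which family $i$ enters;
\item[(2)] $\int_\gamma v_j^2\,d\tau=o(n^2t)$ if $t\ge\sqrt\ve$.
\end{enumerate}
If $t\le\sqrt\ve$, or if $\gamma$ starts on a boundary after time $t/2$, the claim follows directly from (P3). Otherwise $\ve\le n^3t$, and (P3b) gives $v_i=v_i(t,x)+o(n)$ on $\gamma$ during $[t/2,t]$. Let $\bar\gamma$ be the solution of $\dot x=\bl_i(x)$ through $(t,x)$. Then $|\gamma-\bar\gamma|\le Cnt$.

If either curve reaches the boundary, continue it backward along the boundary. By transversality, the time during which exactly one of them lies on the boundary is $O(nt)$. By (1), the flux of $w_i$ there is $o(n)$. The proof of Lemma \ref{action} therefore gives
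\[
c\int_\gamma v_i^2\,d\tau\le C\int_\gamma v_j^2\,d\tau+o(n)\,nt+Cn^2t^2+C\ve=o(n^2t),
\]
which proves the claim.

We apply it first upstream, in the cases where $\mathcal C$ meets no boundary at which family $i$ enters. Only (2) must be checked. Integrate \eqref{rel} over the part of $\mathcal C$ to the left of $\gamma$ if $i=1$, and to the right if $i=2$. The outgoing flux through $\gamma$ is at least $cv_j^2-Cn^3$. The flux through the side of the cone is outgoing. At the inlet, $|z_2|\le|z_1|+o(n)$ and $|\bl_1|<\bl_2$ give $\mathcal F\le o(n^2)$. At a subsonic exit, $v_1=v_2$ gives $\mathcal F\ge-o(n^2)$. At a supersonic exit and at the upstream face of the shock, the flux is outgoing. The initial energy and the interior source contribute $o(n^2t)$. Thus (2) holds.

In the remaining upstream cases, family $i$ enters through the boundary met by $\mathcal C$, and family $j$ does not. We have just shown that $v_j=o(n)$ near that boundary. This gives (2), and (1) follows from \eqref{lbc}. Hence $v=o(n)$ upstream.

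For type (B), \eqref{lrh} now gives $|z_2|\le|z_1|+o(n)$ on the downstream face of the shock. This is the only property of the inlet used above. The same two steps therefore show that $v=o(n)$ downstream.
\end{proof}

\end{document}
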